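\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Large scale index of multi-partitioned manifolds]{An elementary
calculation of the large scale index of multi-partitioned manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian spin manifold, and let $f\colon M\to\R^q$ be a
continuous, proper and uniformly expansive map which is regular along its zero
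set $N$. By a theorem of Schick and Zadeh, the coarse index of a twisted Dirac
operator on $M$, pushed forward to $\R^q$, is the Fredholm index of the
corresponding operator on $N$.

We give a short proof of this theorem in its full generality. A resolvent
identity converts the coarse index into the index of a Dirac operator with
potential. An estimate for a $2\times2$ matrix moves this operator to
$N\times\R^q$, where its kernel can be written down. The proof uses neither
K-homology nor the principle that the boundary of Dirac is Dirac, and it
evaluates no Mayer--Vietoris map.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian spin manifold of dimension $n$, and let
$E\to M$ be a Hermitian bundle with connection. Unless $M$ is compact, the
twisted Dirac operator $D_{M,E}$ need not be Fredholm. Roe's large scale index
theory \cite{Roe96} assigns to it a \emph{coarse index}
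$\ind_c(D_{M,E})\in K_n(C^*(M))$ in the K-theory of the Roe algebra. For flat
$E$ this class obstructs uniformly positive scalar curvature, so one would like
to extract computable numbers from it. Schick and Zadeh \cite{SZ} do so in the
following situation.

\begin{definition}
Let $q\ge1$. We call a continuous map $f\colon M\to\R^q$ a \emph{partitioning
map} if
\begin{itemize}
\item $f$ is proper;
\item $f$ is uniformly expansive, that is,
$\sup\{|f(x)-f(y)| : d(x,y)\le r\}$ is finite for every $r>0$;
\item $f$ is smooth near $N:=f^{-1}(0)$, with $0$ as a regular value.
\end{itemize}
Then $N$ is a closed manifold of dimension $n-q$. Its normal bundle is framed
by $df$, and this gives it a spin structure.
\end{definition}

The model example is a \emph{multi-partitioned} manifold. Here $q$ separating
hypersurfaces meet transversally in $N$, and the intersection of their
$r$-neighborhoods is bounded for each $r$. The components of $f$ are the signed
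distances to the hypersurfaces.

The coarse Mayer--Vietoris sequence, applied $q$ times, gives an isomorphism
\begin{equation}\label{eq:kappa}
\kappa\colon K_j(C^*(\R^q))\xrightarrow{\ \cong\ }K_{j-q}(\C)=
\begin{cases}\Z,& j-q\text{ even},\\ 0,& j-q\text{ odd};\end{cases}
\end{equation}
see \cite{HRY} or \cite[Section 6.4]{HR}. The \emph{multi-partitioned index} is
$\kappa(f_*\ind_c(D_{M,E}))$, and the result to be proved is its calculation.

\begin{theorem}[{Schick--Zadeh \cite[Theorem 1.4]{SZ}}]\label{thm:main}
For every partitioning map $f\colon M\to\R^q$ and every Hermitian bundle
$E\to M$ with connection,
\[
\kappa(f_*\ind_c(D_{M,E}))=\ind(D_{N,E|_N})\in K_{n-q}(\C).
\]
\end{theorem}

\begin{remark}\label{rem:sign}
The sign of $\kappa$ is a convention, since a Mayer--Vietoris boundary map
changes sign when the two half spaces are exchanged. Our proof shows that
$\kappa(\ind_c(D_{\R^q}))=\pm1$. As in \cite{SZ}, the convention is the one
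which makes this number positive. No other choice is compatible with the
theorem for $M=\R^q$.
\end{remark}

The case $q=1$ is due to Roe \cite{Roe88}. Higson \cite{Higson} found a short
proof of it, which Zadeh \cite{Zadeh} extended to coefficients in a
$C^*$-algebra. Siegel \cite{Siegel} treated several hypersurfaces under extra
geometric hypotheses. Schick and Zadeh removed these by a localization theorem
for the K-homology of $\R^q$, which rests on vanishing and Mayer--Vietoris
theorems for the structure algebra $D^*$. Both papers use the principle that
``boundary of Dirac is Dirac'' \cite[Chapter 11]{HR} for the actual
calculation.

Later work obtains more general statements with more machinery. Zeidler
\cite{Zeidler} uses product formulas for localization algebras, Bunke and
Ludewig \cite{BL} use coarse homotopy theory, and Engel and Wulff \cite{EW} use
Thom classes and $E$-theory. For a single non-compact hypersurface see also
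\cite{HdK,HW}.

In this note we return to Higson's method and carry it out for all $q$ at once.
The point is that $\kappa$ never has to be evaluated. We write down a
homomorphism $\lambda\colon K_q(C^*(\R^q))\to\Z$ as a Fredholm index and show,
for $n-q$ even, that
\begin{equation}\label{eq:plan}
\lambda(f_*\ind_c(D_{M,E}))=\ind L=\ind L'=\varepsilon\ind(D_{N,E|_N}).
\end{equation}
Here $L$ and $L'$ are Dirac operators with potential on $M$ and on
$N\times\R^q$, and $\varepsilon$ is a universal sign. The three equalities are
Propositions \ref{prop:resolvent}, \ref{prop:local} and \ref{prop:model}. The
case $M=\R^q$ shows that $\lambda$ is onto. Its domain is infinite cyclic, so
$\lambda=\pm\kappa$, and the theorem follows. Beyond standard analysis of Dirac
operators, we quote only what is needed to state the theorem.

The contribution of this note is the route, and its ingredients have a history.
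The map $\lambda$ is an instance of Roe's pairing with the K-theory of a corona
\cite{Roe93}. Its relation to operators with potential (Callias type operators)
and to Mayer--Vietoris maps is known by other methods, see \cite{Bunke,BL} and
\cite[Theorem 5.12]{LT}; we do not use these results. For $q=1$, the resolvent
identity and the model calculation go back to \cite{Higson}. Proposition
\ref{prop:local} is a form of the relative index theorem \cite{GL,Bunke}. We
prove it by the familiar device of an off-diagonal mass term, together with a
large parameter as in Witten's deformation \cite{Witten}. The model operator is
a variant of the supersymmetric oscillator used there.

\section{Tools from large scale index theory}

Write $D=D_{M,E}$, acting in $L^2=L^2(M;S\otimes E)$, where $S$ is the spinor
bundle. We use the following standard facts; compare \cite[Chapter 10]{HR}.
\begin{enumerate}
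\item[(D1)] $D$ is self-adjoint on $\dom D=\{s\in L^2: Ds\in L^2\}$, and the
smooth compactly supported sections form a core. We give $\dom D$ the graph
norm, and regard bounded perturbations of $D$ as maps $\dom D\to L^2$.
\item[(D2)] $\dom D$ embeds continuously in $H^1_{\mathrm{loc}}$. By Rellich's
lemma, a bounded measurable bundle map with compact support is therefore
compact as a map $\dom D\to L^2$.
\item[(D3)] A bounded Lipschitz function $h$ preserves $\dom D$. The commutator
$[D,h]$ is Clifford multiplication by $dh$, hence bounded.
\end{enumerate}
If $n$ is even, $\gamma=P_+-P_-$ denotes the grading of $S=S^+\oplus S^-$. It
anticommutes with $D$. Thus $(D+\gamma)^2=1+D^2$, and $D+\gamma$ is invertible.

The Dirac operator of $\R^q$ is $D_{\R^q}=\sum_k\sigma_k\partial_k$, where the
$\sigma_k$ are anticommuting skew-adjoint unitaries on a space $S_q$ of
dimension $2^{\lfloor q/2\rfloor}$. If $N$ has even dimension, then with the
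usual conventions \cite{LM} the spinor bundle of $N\times\R^q$ is
$S_N\otimes S_q$, and
\begin{equation}\label{eq:product}
D_{N\times\R^q}=D_N\otimes1+\gamma_N\otimes D_{\R^q},\qquad
\gamma=\gamma_N\otimes\gamma_{\R^q}\quad\text{if $q$ is even}.
\end{equation}

Let $X$ be $M$ or $\R^q$. An \emph{$X$-module} is a separable Hilbert space $H$
with a non-degenerate representation of $C_0(X)$, which we extend to bounded
Borel functions. It is \emph{ample} if no non-zero element of $C_0(X)$ acts
compactly. The \emph{Roe algebra} $C^*(X)$ is the norm closure of the bounded
operators $T$ on an ample module such that
\begin{itemize}
\item $T$ is locally compact: $\phi T$ and $T\phi$ are compact for
$\phi\in C_c(X)$;
\item $T$ has finite propagation: for some $R$, we have $\phi T\psi=0$ whenever
the supports of $\phi$ and $\psi$ are more than $R$ apart.
\end{itemize}
Up to canonical isomorphism, its K-theory does not depend on the module.

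A partitioning map $f$ makes $L^2(M;S\otimes E)$ an $\R^q$-module, with $\phi$
acting as $\phi\circ f$. If this module is a direct summand of an ample
$\R^q$-module $H$, extension by zero embeds $C^*(M)$ in $C^*(\R^q)$. This
embedding induces $f_*$. Maps at bounded distance from each other induce the
same $f_*$. For all of this see \cite[Section 6.3]{HR}.

Next we recall the coarse index \cite[Chapter 3]{Roe96}. Let
$\chi\colon\R\to[-1,1]$ be odd and continuous, with limit $1$ at $+\infty$. If
$n$ is odd, $(1+\chi(D))/2$ is a projection modulo $C^*(M)$. If $n$ is even and
$V\colon S^+\to S^-$ is a measurable fiberwise isometry, $V^*\chi(D)_+$ is
unitary modulo $C^*(M)$. In both cases $\ind_c(D)$ is the image of this element
under the K-theory boundary map. It does not depend on $\chi$, so
$\ind_c(D/t)=\ind_c(D)$ for $t>0$.

For $n$ odd, take $\chi=\frac2\pi\arctan$. The boundary map produces the
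unitary $e^{\pi i(1+\chi(D))}=(D-i)(D+i)^{-1}$, so
\begin{equation}\label{eq:odd}
\ind_c(D)=[u],\qquad u=1-2i(D+i)^{-1}.
\end{equation}
For $n$ even, take $\chi(x)=x(1+x^2)^{-1/2}$ and put $T=V^*\chi(D)_+$. The
boundary of $[T]$ is the class of the range projection of the isometry
$s\mapsto(Ts,(1-T^*T)^{1/2}s)$, minus the class of the projection onto the
first summand. Identify the first summand with $L^2(M;S^-\otimes E)$ by $V$.
The range becomes the graph of $D_+$, and we get
\begin{equation}\label{eq:even}
\ind_c(D)=[P]-[P_-],\qquad P=P_-+(D+\gamma)(1+D^2)^{-1}=P_-+(D+\gamma)^{-1}.
\end{equation}

We now construct $\lambda$. Fix an ample $\R^q$-module $H$. Put
$\omega(x)=x/|x|$ for $x\neq0$, and let $\omega(0)$ be any unit vector. Let
$\mathcal A$ be the unital $C^*$-algebra of all bounded operators on $H$ which
commute with the components $\omega_1,\dots,\omega_q$ modulo compact operators.

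\begin{lemma}\label{lem:commute}
$C^*(\R^q)\subset\mathcal A$.
\end{lemma}

\begin{proof}
Let $T$ be locally compact with finite propagation. For $\alpha\in\Z^q$ let
$1_\alpha$ be the indicator function of the cube $\alpha+[0,1)^q$. Then
$[\omega_k,T]$ is a finite sum, over $\beta\in\Z^q$, of the operators
\[
\sum_{\alpha\in\Z^q}1_{\alpha+\beta}\,[\omega_k-\omega_k(\alpha),T]\,1_\alpha .
\]
Each of these is an orthogonal direct sum of compact operators. The norms of
the summands tend to zero as $\alpha\to\infty$, because
$\omega_k-\omega_k(\alpha)$ tends to zero uniformly on the two cubes involved.
Hence the sum is compact.
\end{proof}

Suppose that a projection $p$ and a unitary $u$ commute modulo compact
operators. Then $1+p(u-1)$ and $1+(u-1)p$ are equal and unitary modulo compact
operators. Write $\ind(p,u)$ for their common Fredholm index. It is additive
under direct sums and invariant under norm continuous homotopies of such pairs.
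It vanishes if $p$ and $u$ commute exactly.

Let $m$ be the largest odd number with $m\le q$. Fix anticommuting self-adjoint
unitaries $c_1,\dots,c_m$ on a space $W$ of dimension $2^{(m-1)/2}$, and put
$c(x)=\sum_{k\le m}x_kc_k$ for $x\in\R^q$. On $H\otimes W$ we then have
\[
\begin{aligned}
&\text{the projection}& e&=\tfrac12(1-c(\omega))&&\text{if $q$ is odd},\\
&\text{the unitary}& v&=\omega_q+ic(\omega)&&\text{if $q$ is even}.
\end{aligned}
\]
From now on all operators, including $D$, are tacitly tensored with $1_W$.

\begin{definition}
The homomorphism $\lambda\colon K_q(C^*(\R^q))\to K_q(\mathcal A)\to\Z$ is the
map induced by Lemma \ref{lem:commute}, followed by
\[
[u]\mapsto\ind(e,u)\quad\text{if $q$ is odd},\qquad
[p]\mapsto\ind(p,v)\quad\text{if $q$ is even}.
\]
Here $u$ and $p$ are matrices over $\mathcal A$, and $e$ and $v$ act
diagonally.
\end{definition}

\section{The large scale index of a multi-partitioned manifold}

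If $n-q$ is odd, Theorem \ref{thm:main} is an equation in the zero group. We
therefore assume throughout this section that $n\equiv q\pmod 2$.

Signed distance functions are Lipschitz. The classical infimum construction
\cite{McShane} lets us assume the same of any partitioning map.

\begin{lemma}\label{lem:lip}
Every partitioning map $f$ is at bounded distance from a Lipschitz partitioning
map which has the same zero set $N$ and equals $f$ near $N$.
\end{lemma}

\begin{proof}
Cutting geodesics into pieces of length at most $1$, we find $a>0$ with
$|f(x)-f(y)|\le a(d(x,y)+1)$ for all $x,y$. For $C>a$ define $f^C$ by
\[
f^C_k(x)=\inf_{y\in M}\bigl(f_k(y)+C\,d(x,y)\bigr),\qquad k=1,\dots,q.
\]
Then $f_k^C$ is $C$-Lipschitz and $f_k-a\le f_k^C\le f_k$. Only points $y$ with
$d(x,y)\le a/(C-a)$ matter in the infimum. Hence $f^C\to f$ uniformly on
compact sets as $C\to\infty$. Since $f$ is Lipschitz near $N$, it also follows
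that $f^C=f$ on a fixed open neighborhood $O$ of $N$ for all large $C$. A zero
of $f^C$ outside $O$ would lie in the compact set
$\{|f|\le a\sqrt q\}\setminus O$, on which $|f|$ is bounded away from zero. So
for large $C$ there is no such zero.
\end{proof}

For $x\in\R^q$ define an endomorphism $\Psi(x)=\sum_kx_k\Psi_k$ of
$S\otimes E\otimes W$ by
\[
\Psi(x)=\begin{cases} ic(x),& q\text{ odd},\\
ic(x)+x_q\gamma,& q\text{ even}.\end{cases}
\]
Since the $c_k$ commute with $D$ and $\gamma$, we have
\begin{equation}\label{eq:relations}
\Psi(x)^*\Psi(x)=|x|^2,\qquad D\Psi_k+\Psi_k^*D=0,
\end{equation}
and the same relations hold with $\Psi$ and $\Psi^*$ exchanged. For a bounded
measurable map $g\colon M\to\R^q$ and $t>0$ put
\[
L=D+t\Psi(g)\colon\dom D\to L^2 .
\]
Its adjoint as an unbounded operator is $L^*=D+t\Psi(g)^*$, with the same
domain.

\begin{proposition}\label{prop:resolvent}
Let $f$ be a partitioning map, and let $H$ contain $L^2(M;S\otimes E)$ as a
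direct summand. If $g=f/|f|$ outside a compact set, then $L$ is Fredholm for
every $t>0$, and
\[
\ind L=\lambda(f_*\ind_c(D)).
\]
\end{proposition}

\begin{proof}
By (D2) we may assume that $g=\omega\circ f$, which is how $\omega$ acts on
$L^2(M;S\otimes E)$. Replacing $D$ by $D/t$, we may assume that $t=1$. The
Fredholm operators which compute $\lambda(f_*\ind_c(D))$ are the identity on
the complementary summand of $H$, so we disregard that summand.

If $q$ is odd, \eqref{eq:odd} gives
\[
1+e(u-1)=1+(\Psi(g)-i)(D+i)^{-1}=L\,(D+i)^{-1}.
\]
The left hand side is Fredholm with index $\lambda(f_*\ind_c(D))$, and
$(D+i)^{-1}\colon L^2\to\dom D$ is an isomorphism.

Let $q$ be even. The operators $V$ and $P_\pm$ commute with all functions. So
\eqref{eq:even} holds in $K_0(\mathcal A)$ and $\ind(P_-,v)=0$, whence
$\lambda(f_*\ind_c(D))=\ind(P,v)$. We have $\Psi(g)=vP_+-v^*P_-$. The unitary
$w=P_++vP_-$ therefore satisfies $w(\Psi(g)-\gamma)=v-1$, and
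\[
1+(v-1)P=w+(v-1)(D+\gamma)^{-1}=w\,L\,(D+\gamma)^{-1}.
\]
Again the factors next to $L$ are isomorphisms.
\end{proof}

We turn to the model case. Put $\varphi(s)=\max(-1,\min(s,1))$ for $s\in\R$.

\begin{proposition}\label{prop:model}
There is a sign $\varepsilon$, depending only on the matrices $\sigma_k$ and
$c_k$, with the following property. Let $N$ be a closed spin manifold of even
dimension with a twisted Dirac operator $D_N$. On $N\times\R^q$, with the
product metric and the pulled back bundle, let
\[
L'=D_{N\times\R^q}+t\Psi(g'),\qquad g'(y,x)=(\varphi(x_1),\dots,\varphi(x_q)).
\]
Then $\dim\ker L'-\dim\ker L'^*=\varepsilon\ind(D_N)$ for every $t>0$.
\end{proposition}

\begin{proof}
The two norm identities below are checked on smooth compactly supported
sections and extend to the domains by (D1).

First consider the operator $B=D_{\R^q}+t\Psi(g')$ on $\R^q$. On the space
$(S_q\otimes W)^2$, which has dimension $2^q$, put
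\[
a_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
b_k=\begin{pmatrix}0&\Psi_k^*\\ \Psi_k&0\end{pmatrix}.
\]
By \eqref{eq:relations} these are $2q$ anticommuting unitaries with $a_k^2=-1$
and $b_k^2=1$. We have
\[
\mathbf B:=\begin{pmatrix}0&B^*\\ B&0\end{pmatrix}=\sum_{k=1}^qB_k,\qquad
B_k=a_k\partial_k+t\varphi(x_k)b_k .
\]
The $B_k$ are symmetric and anticommute, so
$\norm{\mathbf Bs}^2=\sum_k\norm{B_ks}^2$. Hence $\ker\mathbf B$ consists of
the square integrable solutions of
\[
\partial_ks=t\varphi(x_k)\,\tau_ks,\qquad \tau_k=a_kb_k,\qquad k=1,\dots,q.
\]
The $\tau_k$ are commuting self-adjoint involutions. The matrix $a_k$
anticommutes with $\tau_k$ and commutes with the other $\tau_l$. So the $2^q$
joint eigenspaces all have the same dimension, which must be $1$. On the line
where $\tau_k=\eta_k\in\{\pm1\}$, the solutions are the multiples of
\[
\exp\Bigl(t\sum_k\eta_k\int_0^{x_k}\varphi\Bigr).
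\]
This function is square integrable exactly when all $\eta_k=-1$. Thus
$\ker\mathbf B=\ker B\oplus\ker B^*$ is one-dimensional, and
\[
\varepsilon:=\dim\ker B-\dim\ker B^*=\pm1 .
\]
The sign does not depend on $t$, because the line on which all $\tau_k=-1$ does
not.

Now split a section on $N\times\R^q$ as $s=(s_+,s_-)$ according to $\gamma_N$.
By \eqref{eq:product},
\[
L'=\begin{pmatrix}B&D_N^-\\ D_N^+&-B^*\end{pmatrix},\qquad
\norm{L's}^2=\norm{Bs_+}^2+\norm{B^*s_-}^2+\norm{D_Ns}^2 .
\]
The mixed terms cancel because $B$ and $D_N$ act on different factors.
Therefore
\[
\ker L'=(\ker D_N^+\otimes\ker B)\oplus(\ker D_N^-\otimes\ker B^*).
\]
The same holds for $L'^*$ with $B$ and $B^*$ exchanged. Subtracting the
dimensions gives the claim.
\end{proof}

The passage from $M$ to the model takes one estimate.

\begin{proposition}\label{prop:local}
Let $L=D+t\Psi(g)$ and $L'=D'+t\Psi(g')$ be operators as above on complete spin
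manifolds $M$ and $M'$, with $g$ and $g'$ bounded and Lipschitz. Suppose that
$M$ and $M'$ share an open set $U$ on which the metrics, the spin structures,
the bundles with connection and the maps $g,g'$ agree. Suppose also that
$|g|,|g'|\ge\delta>0$ outside a compact set $K\subset U$. Then for large $t$
the operators $L$ and $L'$ are Fredholm and have the same index.
\end{proposition}

\begin{proof}
By \eqref{eq:relations} and (D3), the operator
$D\Psi(g)+\Psi(g)^*D=\sum_k[D,g_k]\Psi_k$ is bounded. Expanding the square and
dropping $\norm{Ds}^2$, we obtain
\begin{equation}\label{eq:estimate}
\norm{Ls}^2\ge t^2\norm{\,|g|s\,}^2-Ct\norm s^2\qquad(s\in\dom D),
\end{equation}
with $C$ independent of $t$. The corresponding estimates hold for $L^*$, $L'$
and $L'^*$.

Choose a real function $\rho\in C_c^\infty(U)$ with $\rho=\delta$ on $K$. Then
$|g|^2+\rho^2\ge\delta^2$ on $M$ and $|g'|^2+\rho^2\ge\delta^2$ on $M'$.
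Multiplication by $\rho$ carries sections over either manifold to sections over
the other, so we can form
\[
\mathcal L=\begin{pmatrix}L&-t\rho\\ t\rho&L'^*\end{pmatrix}
\qquad\text{on }\dom D\oplus\dom D'.
\]
Since $L'\rho-\rho L=[D,\rho]$ is bounded and independent of $t$,
\eqref{eq:estimate} gives
\begin{align*}
\norm{\mathcal L(s,s')}^2
&=\norm{Ls}^2+t^2\norm{\rho s}^2+\norm{L'^*s'}^2+t^2\norm{\rho s'}^2
 +2t\operatorname{Re}\langle[D,\rho]s,s'\rangle\\
&\ge(\delta^2t^2-C't)\bigl(\norm s^2+\norm{s'}^2\bigr).
\end{align*}
The adjoint $\mathcal L^*$ has the same form, with $\Psi^*$ and $-\rho$ in
place of $\Psi$ and $\rho$, and satisfies the same estimate. So $\mathcal L$ is
invertible for large $t$. Its off-diagonal entries are compact by (D2). Hence
$L\oplus L'^*$ is Fredholm of index zero, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lip} we may assume that $f$ is Lipschitz. Define $\lambda$
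using the ample $\R^q$-module
\[
H=L^2(M;S\otimes E)\oplus L^2(\R^q;S_q).
\]
Let $r>0$ and $g=f/\max(|f|,r)$, a bounded Lipschitz map. By Proposition
\ref{prop:resolvent}, the operator $L=D+t\Psi(g)$ has index
$\lambda(f_*\ind_c(D))$ for all $t>0$. Since $f$ is proper and is a submersion
along $N$, for small $r$ we can identify $\{|f|<r\}$ with $N\times\{|x|<1\}$ so
that $g(y,x)=x$. Over this set we identify $E$ with the pullback of $E|_N$.

Deform the metric and the connection linearly, within a compact set, until they
are products on $U=N\times\{|x|<\frac12\}$. This does not change $\ind L$. To
see this, identify the spinor bundles along the path isometrically, respecting
any grading, and by the identity where the metric is unchanged. The
coefficients of $L$ then vary continuously, and only on a compact set. By (D2)
the domain is fixed and the operators $\dom D\to L^2$ form a norm continuous
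path. Each of them is Fredholm, by Proposition \ref{prop:resolvent} for the
corresponding metric and connection.

Now compare the deformed operator with the model $L'$ on $N\times\R^q$.
Proposition \ref{prop:local} applies with $K=N\times\{|x|\le\frac14\}$ and
$\delta=\frac14$. Taking $t$ large and using Proposition \ref{prop:model}, we
get
\begin{equation}\label{eq:final}
\lambda(f_*\ind_c(D_{M,E}))=\varepsilon\ind(D_{N,E|_N}).
\end{equation}

The same argument applies to the second summand of $H$, that is, to the
identity map of $\R^q$ with the trivial line bundle. There the zero set is one
positively oriented point, which has index $1$. So
\[
\varepsilon\lambda(\ind_c(D_{\R^q}))=1 .
\]
By \eqref{eq:kappa}, $\varepsilon\lambda=k\kappa$ for some integer $k$. The
last equation gives $k=\kappa(\ind_c(D_{\R^q}))=\pm1$, and $k=1$ by the sign
convention of Remark \ref{rem:sign}. Hence $\kappa=\varepsilon\lambda$, and
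\eqref{eq:final} is the assertion of the theorem.
\end{proof}

\section{Other coefficient algebras and open questions}

Schick and Zadeh also discuss twisting with bundles of Hilbert modules over a
$C^*$-algebra $A$, for which the indices lie in $K_{n-q}(A)$. Theorem
\ref{thm:main} does not include that case, and we make no claim about it; see
\cite{Zadeh,EW} for results with such coefficients. The resolvent identities
and the estimate in Proposition \ref{prop:local} do not refer to the
coefficients. The hypothesis $A=\C$ is essential to our argument where we count
the dimensions of kernels, and where we deduce $\lambda=\pm\kappa$ from the
fact that $K_q(C^*(\R^q))$ is infinite cyclic. It also let us discard the case
of odd $n-q$.

\begin{question}
Can naturality in $A$ replace the cyclicity argument, so that there is an
equally short proof for arbitrary coefficients? Is there such a proof for the
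Clifford linear index in real K-theory, where $n-q\equiv1,2\pmod 8$ gives
indices in $\Z/2$?
\end{question}

\end{document}
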